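\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{hypo}{A}
\newtheorem{thme}{Theorem}
\newtheorem{prop}[thme]{Proposition}
\newtheorem{lem}[thme]{Lemma}
\newtheorem{defi}[thme]{Definition}
\newtheorem{result}[thme]{Result}
\theoremstyle{remark}
\newtheorem{req}[thme]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert_n}
\newcommand{\sign}{\operatorname{sign}}

\title{Non-parametric regression with a predictable design:\\
a necessary and sufficient condition for consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we study the regression model $Y_t=f(X_t)+\ep_t$ when the
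design points may depend on the past in any way and the errors are martingale
differences. We determine the bounded classes of functions over which $f$ can be
estimated in empirical norm, uniformly in the design. This is possible if and
only if two players, who each know one function of the class, can agree on the
sign of the difference with the help of a bounded number of hints. One minimum
distance estimator is then consistent under any conditional moment of order
$p>1$. Finite Vapnik--Chervonenkis dimension is not sufficient and finite
Littlestone dimension is not necessary. The property is not stable under unions,
and in Vapnik--Chervonenkis dimension two the minimax risk can tend to zero
arbitrarily slowly.
\end{abstract}

\section{Introduction}

We observe $n$ pairs from the stochastic regression model
\begin{equation}
Y_t=f(X_t)+\ep_t,\qquad t=1,\ldots,n,\label{eq:model}
\end{equation}
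where $(X_t)$ is a predictable sequence in a set $\X$ and $(\ep_t)$ is a
sequence of martingale differences. The function $f$ belongs to a known class
$\F$ of functions from $\X$ to $[-1,1]$. Neither stationarity nor mixing is
assumed, so the model covers autoregressions, controlled systems, sequential
experiments and the records of bandit algorithms. Once all the data are
collected, we want to recover $f(X_1),\ldots,f(X_n)$. For which classes $\F$ can
this be done with an average error that tends to zero, uniformly in $f$ and in
the design?

For deterministic designs the answer is classical: the fat-shattering dimension
of $\F$ must be finite at every scale (see \citet{abch}). Predictable designs
have been studied since the work of \citet{laiwei} on linear models. The
non-parametric results require more of $\F$: a control in sup-norm
(\citet{bcv}, \citet{russo}) or, more generally, a finite sequential
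fat-shattering dimension, which gives the uniform martingale laws of
\citet{rst}. Guarantees in empirical norm for adaptively collected data are also
a basic ingredient in sequential decision making (see \citet{foster}). Lower
bounds valid for all estimators were obtained for linear and kernel models by
\citet{khamaru} and \citet{lattimore}. In several neighbouring problems with
dependent data, such as learning under general processes (\citet{dawid}) or
sampling from an adversarial stream (\citet{adversarial}), the sequential
condition turns out to be necessary. The recent preprint \citet{histograms}
asks what an arbitrary estimator can recover about the conditional frequencies
of a family of categories when uniform martingale laws fail. For model
\eqref{eq:model} and a general class $\F$, we know of no result that closes the
gap between the static necessary condition and the sequential sufficient one.

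In this paper, we close this gap for every class $\F$. The exact condition is
neither of the two. It is expressed by a game without noise. One player knows
$f\in\F$, the other knows $g\in\F$, and both see points $x_1,x_2,\ldots$ one at
a time. At each point they must announce, without communicating, two numbers
which are close to each other, and close to the sign of $f(x_t)-g(x_t)$ when
this difference is not small. A referee may cancel a round, and he then gives
them one bit. Consistent estimation is possible if and only if, for every
tolerance, the number of cancelled rounds can be kept bounded (Theorem
\ref{th:main}).

First, we turn strategies for this game into an estimator and bound its risk
(Theorem \ref{th:upper}). It is a minimum distance estimator of the type
introduced by \citet{yatracos}, with one difference: each candidate function is
checked against its own family of predictable tests. In a second part, we prove
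the converse. Any estimator with a small risk for binary responses yields
strategies for the game (Theorem \ref{th:lower}). In particular, consistency for
binary responses at a single noise level implies consistency for every
martingale noise with a bounded conditional moment of order $p>1$.

Finally, we study classes of $\pm1$-valued functions. Step functions on the line
can be estimated, although least squares fails for them, whereas decision stumps
in the plane cannot (Proposition \ref{pr:examples}). The minimax risk is either
of order at most $\ln(n)/n$ or at least $n^{-1/2}$, and it can tend to zero
arbitrarily slowly (Theorem \ref{th:rates}).

The model and the game are described in Section \ref{sec:assumptions}. Sections
\ref{sec:estimation} and \ref{sec:lower} contain the upper and the lower bound,
and Section \ref{sec:examples} the examples. The proofs are in Sections
\ref{sec:proofs} and \ref{sec:auxiliary}.

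\section{Assumptions}\label{sec:assumptions}

\subsection{Assumptions on the model}

Let $(\G_t)_{t\geq0}$ be a filtration, $p\in(1,2]$ and $\sigma>0$.

\begin{hypo}\label{A:model}
For each $t$:
\begin{enumerate}
\item $X_t$ is $\G_{t-1}$-measurable and takes countably many values;
\item $\ep_t$ is $\G_t$-measurable, $\E(\ep_t|\G_{t-1})=0$ and
$\E(|\ep_t|^p|\G_{t-1})\leq\sigma^p$.
\end{enumerate}
\end{hypo}

The set $\X$ is arbitrary. The countability requirement only spares us
measurability conditions on $\F$. An estimator is a map
$\hat f=(\hat f_1,\ldots,\hat f_n)$ from $\X^n\times\mathbb{R}^n$ to
$\mathbb{R}^n$ which is Borel in the responses. We identify a function $g$ with
the vector $(g(X_t))_{t\leq n}$ and set
\[
\norm{z}=\frac1n\sum_{t=1}^n|z_t|,\qquad
R_n^{p,\sigma}(\F)=\inf_{\hat f}\ \sup\ \E\norm{\hat f-f}.
\]
The supremum runs over all $f\in\F$ and all processes that satisfy
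\eqref{eq:model} and A\ref{A:model}. In particular, the estimator is not told
the rule that produces the design. As the functions are bounded, the empirical
$L^2$-norm would give the same notion of consistency.

The lower bounds are proved in a much smaller model. Let $\rho\in(0,1)$.

\begin{hypo}\label{A:binary}
The responses are binary: $Y_t=\xi_t/\rho$ with $\xi_t\in\{-1,1\}$. Thus
$\Prob(\xi_t=y|\G_{t-1})=(1+\rho yf(X_t))/2$.
\end{hypo}

When $f$ takes the values $\pm1$, $\xi_t$ is the label $f(X_t)$ flipped with
probability $(1-\rho)/2$. The moment condition of A\ref{A:model} then holds with
$\sigma=1/\rho$. We denote by $R_n^{\rho}(\F)$ the minimax risk in this model,
so that
\begin{equation}
R_n^{\rho}(\F)\leq R_n^{p,1/\rho}(\F).\label{eq:submodel}
\end{equation}

\subsection{Assumption on the class of functions}

A \emph{strategy} $u$ assigns a number in $[-1,1]$ to each function $f\in\F$,
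each list of points $(x_1,\ldots,x_t)$ and each list of signals
$(c_1,\ldots,c_{t-1})\in\{-1,0,1\}^{t-1}$. When the sequences $x$ and $c$ are
fixed, we write this number $u_t(f)$.

\begin{defi}\label{def:protocol}
A pair of strategies $(u,v)$ is a $(\delta,d)$-protocol if the following holds.
For all $f,g\in\F$, all $n$ and all $x\in\X^n$, there exists
$c\in\{-1,0,1\}^n$ with at most $d$ non-zero coordinates such that, whenever
$c_t=0$,
\begin{equation}
|u_t(f)-v_t(g)|\leq\delta\quad\text{and}\quad
u_t(f)\big(f(x_t)-g(x_t)\big)\geq|f(x_t)-g(x_t)|-\delta.\label{eq:good}
\end{equation}
The agreement number $d_\F(\delta)$ is the smallest $d$ for which a
$(\delta,d)$-protocol exists, and $+\infty$ if there is none.
\end{defi}

We call a round \emph{good} if \eqref{eq:good} holds, and we call a non-zero
$c_t$ a \emph{hint}. A message of $k$ bits can be sent as $k$ consecutive hints.
The point of the round at which it starts is then marked for both players.

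\begin{hypo}\label{A:class}
For every $\delta>0$, $d_\F(\delta)<\infty$.
\end{hypo}

\section{Estimation of the regression function}\label{sec:estimation}

Let $(u,v)$ be a $(\delta,d)$-protocol. We set
\[
s=1+\sigma,\qquad H=\ln4+d\ln(2n+1),\qquad M=s\,(n/H)^{1/p}.
\]
Let $\tilde Y_t$ be $Y_t\mathbf{1}_{|Y_t|\leq M}$, rounded towards zero to a
multiple of $1/n$. For $g\in\F$, let $\mathcal{T}(g)$ be the family of the
sequences
\[
\pm(u_t(g))_{t\leq n}\quad\text{and}\quad\pm(v_t(g))_{t\leq n},
\]
computed along $X_1,\ldots,X_n$, where $c$ runs over the elements of
$\{-1,0,1\}^n$ with at most $d$ non-zero coordinates. This family has at most
$4(2n+1)^d=e^H$ members. We introduce the contrast
\[
\gamma_n(g)=\max_{\varphi\in\mathcal{T}(g)}\frac1n\sum_{t=1}^n
\varphi_t\big(\tilde Y_t-g(X_t)\big)
\]
and choose $\hat f\in\F$ such that
$\gamma_n(\hat f)\leq\inf_{g\in\F}\gamma_n(g)+1/n$. We make this choice a
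function of $(X_t,\tilde Y_t)_{t\leq n}$, which takes countably many values, so
it is measurable. The model need not be well specified.

\begin{thme}[Risk of the estimator]\label{th:upper}
Assume that $Y_t=m_t+\ep_t$, where $m_t\in[-1,1]$ is $\G_{t-1}$-measurable, and
that A\ref{A:model} holds. Then
\[
\E\norm{\hat f-m}\leq3\inf_{f\in\F}\E\norm{f-m}+3s\delta
+17s\left(\frac{\ln4+d\ln(2n+1)}{n}\right)^{1-1/p}.
\]
\end{thme}

The first term vanishes in model \eqref{eq:model}. The second term increases
with the tolerance $\delta$ and, for $d=d_\F(\delta)$, the third one decreases.
For instance, if $d_\F(\delta)\lesssim\delta^{-q}$ and $p=2$, the best $\delta$
gives the rate $(\ln(n)/n)^{1/(2+q)}$.

\begin{req}
The factor 3 is the usual one for minimum distance estimators (see
\citet{devroye}). Listing the times of the hints to get a small family of
predictable sequences is the device of \citet{bps}. Truncating the responses so
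that an exponential martingale becomes available is also standard; see
\citet{schmisser} for its use in the estimation of the drift of a jump
diffusion.
\end{req}

\section{Lower bound and characterisation}\label{sec:lower}

For $\rho\in(0,1)$ and $\delta>0$, let us set
\begin{equation}
\lambda=\frac{\rho}{1-\rho}\quad\text{and}\quad
\eta=\min\left(\frac\delta4,\;e^{-2\lambda/\delta}\right).\label{eq:eta}
\end{equation}

\begin{thme}[Lower bound]\label{th:lower}
For every class $\F$ and every integer $n$ with $1\leq n\leq d_\F(\delta)$,
\[
R_n^{\rho}(\F)\geq\eta/2.
\]
\end{thme}

The proof only uses designs in which $X_t$ is a deterministic function of
$Y_1,\ldots,Y_{t-1}$. The two bounds together give our main result.

\begin{thme}[Characterisation]\label{th:main}
Let $\F$ be any non-empty class of functions from $\X$ to $[-1,1]$. The
following statements are equivalent.
\begin{enumerate}
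\item Assumption A\ref{A:class} holds.
\item $R_n^{p,\sigma}(\F)\to0$ for every $p\in(1,2]$ and every $\sigma>0$.
\item $R_n^{\rho}(\F)\to0$ for every $\rho\in(0,1)$.
\item $\inf_nR_n^{\rho}(\F)=0$ for at least one $\rho\in(0,1)$.
\end{enumerate}
\end{thme}

Indeed, 1 implies 2 by Theorem \ref{th:upper}, 2 implies 3 by
\eqref{eq:submodel}, 3 trivially implies 4, and 4 implies 1 by Theorem
\ref{th:lower}. We call such a class \emph{estimable}. By \eqref{eq:submodel},
it is also enough that $R_n^{p,\sigma}(\F)\to0$ for one $p$ and one $\sigma>1$.

\begin{req}
Estimability does not depend on the link function. Let
$\psi:[-1,1]\to[-1,1]$ be continuous and non-decreasing, and let
$\delta\in(0,1]$. Choose $\gamma\in(0,1]$ such that $|a-b|<\gamma$ implies
$|\psi(a)-\psi(b)|\leq\delta/2$. A round that is good for $(f,g)$ with tolerance
$\delta\gamma/2$ is good for $(\psi\circ f,\psi\circ g)$ with tolerance
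$\delta$. Hence $\psi\circ\F$ is estimable whenever $\F$ is, and the converse
holds if $\psi$ is strictly increasing.
\end{req}

\begin{req}
If $\delta\leq1$ and $\rho\leq\delta/4$, then $\eta=\delta/4$. At this noise
level, more than $d_\F(\delta)$ observations are needed to get a risk below
$\delta/8$. Theorems \ref{th:upper} and \ref{th:lower} do not, however,
determine the minimax rate for every class. We also do not treat two variants in
which the statistician knows more: errors known to be Gaussian, and a known
sampling rule. Assumption A\ref{A:class} is sufficient in both, but we do not
claim that it is necessary.
\end{req}

\section{Examples}\label{sec:examples}

In this section the functions take the values $\pm1$. The Littlestone dimension
of $\F$ is the largest depth of a complete binary tree, with nodes labelled by
points of $\X$, such that each branch is followed by some $f\in\F$ (one turns
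right at $x$ when $f(x)=1$); see \citet{littlestone}. For these classes, the
static and the sequential conditions of the introduction say respectively that
the Vapnik--Chervonenkis (VC) dimension and the Littlestone dimension are
finite.

\subsection{Models}

\subsubsection*{Model 1:}
$\F$ is any class of VC dimension at most one. An example is the class of
thresholds on $\mathbb{R}$, equal to $1$ on $(-\infty,\theta)$ and to $-1$
elsewhere. Its Littlestone dimension is infinite.

\subsubsection*{Model 2:}
$\F$ is the class of right-continuous step functions on $\mathbb{R}$ with at
most $k\geq1$ jumps.

\subsubsection*{Model 3:}
$\F$ is the class of decision stumps on $\mathbb{R}^2$, equal to $1$ on
$\{x^{(i)}<\theta\}$ and to $-1$ elsewhere, where $i\in\{1,2\}$ and
$\theta\in\mathbb{R}$. Its VC dimension is two.

\subsection{Results}

\begin{prop}\label{pr:examples}
For every $\delta>0$, we have $d_\F(\delta)\leq1$ in Model 1 and
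$d_\F(\delta)\leq12k$ in Model 2. In Model 3,
$R_n^\rho(\F)\geq(1-\rho^2)/2$ for every $n$.
\end{prop}

Models 1 and 2 are therefore estimated at the rate $\sqrt{\ln(n)/n}$ when $p=2$.
Model 3 is the union of two classes of VC dimension one, so a union of two
estimable classes need not be estimable. It also shows that half-planes are not
estimable.

\begin{req}
Least squares is not consistent for thresholds. Take $f=-1$ on $[0,1]$,
$X_1=1/2$ and $X_{t+1}=X_t+\xi_t2^{-t-1}$. The threshold $\theta=X_{n+1}$ takes
the value $\xi_t$ at $X_t$ for every $t\leq n$. It is thus a least squares fit,
and its risk is $1-\rho$.
\end{req}

In the VC and Littlestone theories, a class of $\pm1$-valued functions is either
learnt at a polynomial rate or not at all. Here the situation is different.

\begin{thme}[Rates for binary classes]\label{th:rates}
Let $\rho\in(0,1)$.
\begin{enumerate}
\item If $\F$ has finite Littlestone dimension $L$, then
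$R_n^\rho(\F)\leq4L\ln(n+1)/(\rho^2n)$. Otherwise,
\[
R_n^\rho(\F)\geq\sqrt{\frac{1-\rho^2}{128\,n}}-\frac2n.
\]
\item Let $\rho\leq1/3$. For every sequence $r_n\to0$, there is an estimable
class of VC dimension at most two such that $R_n^\rho(\F)\geq r_n$ for all large
$n$.
\item Let $\rho\leq1/3$. For every odd $K\geq3$, there is a class of VC
dimension at most two such that
\[
\frac2K\leq\inf_nR_n^\rho(\F)\leq\limsup_nR_n^\rho(\F)\leq\frac{12(1+1/\rho)}K.
\]
\end{enumerate}
\end{thme}

The upper bound in item 1 is the familiar one for least squares. The lower bound
shows that the rate found for thresholds and for Model 2 is optimal up to the
logarithm. By items 2 and 3, no integer-valued dimension can both characterise
estimability and provide a rate. By item 3, no single tolerance $\delta$ can
replace the family of tolerances in A\ref{A:class}: the class constructed there
satisfies $d_\F(4/K)\leq8$ and is not estimable.

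\section{Proofs}\label{sec:proofs}

The lower bounds for the examples rest on the following form of Le Cam's
two-point argument. Hypotheses whose predictive distributions coincide are also
used by \citet{khamaru} and \citet{lattimore}.

\begin{lem}\label{lem:twopoint}
Let $(f,g,(X_t,\xi_t)_{t\leq n})$ be a random element with finitely many values,
where $f,g\in\F$ and $\xi_t\in\{-1,1\}$. Set
$\mathcal{H}_t=(X_1,\ldots,X_t,\xi_1,\ldots,\xi_{t-1})$. Assume that, for all
$t$,
\[
\E(\xi_t|f,\mathcal{H}_t)=\rho f(X_t)\quad\text{and}\quad
\E(\xi_t|g,\mathcal{H}_t)=\rho g(X_t).
\]
Then $R_n^\rho(\F)\geq\frac12\E\norm{f-g}$.
\end{lem}

Indeed, conditionally on $f$, the data follow the binary model with regression
function $f$, and the same holds for $g$. The maximal risk of any estimator is
thus at least $\frac12\E(\norm{\hat f-f}+\norm{\hat f-g})\geq\frac12\E\norm{f-g}$.

\subsection{Proof of Theorem \ref{th:upper}}

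Let $r=s(H/n)^{1-1/p}$. As $\norm{\hat f-m}\leq2$, we may assume that $H\leq n$.
Then
\begin{equation}
M\geq1,\qquad d\leq H,\qquad\frac1n\leq r,\qquad
\frac{MH}n=s^pM^{1-p}=r.\label{eq:constants}
\end{equation}
Let us fix $f\in\F$.

\paragraph{Step 1: a deterministic inequality.}
We apply Definition \ref{def:protocol} to the pair $(f,\hat f)$ and the points
$X_1,\ldots,X_n$. It gives a sequence $c$, hence two sequences
$u_t=u_t(f)$ and $v_t=v_t(\hat f)$. The first belongs to $\mathcal{T}(f)$ and
the second to $\mathcal{T}(\hat f)$. Write $a_t=f(X_t)$ and $b_t=\hat f(X_t)$.
We always have $|a_t-b_t|-u_t(a_t-b_t)\leq4$, and at most $d$ rounds are not
good. Therefore
\[
\sum_t|a_t-b_t|\leq\sum_tu_t(a_t-b_t)+n\delta+4d.
\]
Moreover,
\begin{align*}
\sum_tu_t(a_t-b_t)
&=\sum_tu_t(a_t-\tilde Y_t)+\sum_tv_t(\tilde Y_t-b_t)
+\sum_t(u_t-v_t)(\tilde Y_t-b_t)\\
&\leq n\gamma_n(f)+n\gamma_n(\hat f)+\delta\sum_t(|Y_t|+1)+2d(M+1).
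\end{align*}
We have $\gamma_n(\hat f)\leq\gamma_n(f)+1/n$ and $\E|Y_t|\leq s$. By
\eqref{eq:constants}, $(2M+6)d/n\leq8r$. We obtain
\begin{equation}
\E\norm{\hat f-f}\leq2\E\gamma_n(f)+3s\delta+9r.\label{eq:step1}
\end{equation}

\paragraph{Step 2: bound of $\E\gamma_n(f)$.}
Let $\tilde m_t=\E(\tilde Y_t|\G_{t-1})$. By Minkowski's inequality,
$\E(|Y_t|^p|\G_{t-1})\leq s^p$. Thus
\[
|\tilde m_t-m_t|\leq\frac1n+s^pM^{1-p}\leq2r
\quad\text{and}\quad
\E(\tilde Y_t^2|\G_{t-1})\leq s^pM^{2-p}=\frac{M^2H}n.
\]
As $f$ is fixed, $\mathcal{T}(f)$ consists of at most $e^H$ predictable
sequences bounded by $1$. Let $\varphi$ be one of them. Since
$e^z\leq1+z+z^2$ for $|z|\leq1$,
\[
\E\left(\left.e^{\varphi_t(\tilde Y_t-\tilde m_t)/M}\right|\G_{t-1}\right)
\leq e^{H/n},\quad\text{whence}\quad
\E\exp\Big(\frac1M\sum_t\varphi_t(\tilde Y_t-\tilde m_t)\Big)\leq e^H.
\]
We sum over $\varphi$ and apply Jensen's inequality:
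\[
\E\max_{\varphi\in\mathcal{T}(f)}\frac1n\sum_t\varphi_t(\tilde Y_t-\tilde m_t)
\leq\frac{2MH}n=2r.
\]
Consequently $\E\gamma_n(f)\leq\E\norm{f-m}+4r$. By \eqref{eq:step1} and the
triangle inequality,
$\E\norm{\hat f-m}\leq3\E\norm{f-m}+3s\delta+17r$.

\subsection{Proof of Theorem \ref{th:lower}}

Assume that $R_n^\rho(\F)<\eta/2$. We construct a $(\delta,n-1)$-protocol, which
proves that $d_\F(\delta)<n$. Let $\hat f$ be an estimator whose maximal risk is
smaller than $\eta/2$. We may assume that its coordinates lie in $[-1,1]$.

The idea is to hedge the loss of $\hat f$ by bets on the responses, as in
game-theoretic probability (see \citet{shafervovk}). Each player announces his
bet on a logarithmic scale. Let us set
\[
G(z)=\sign(z)\ln\left(1+\frac{2|z|}\eta\right),\qquad
\Psi(z)=\max\left(-1,\min\left(1,\frac{G(z)}{G(1/2)}\right)\right).
\]
The following lemma is proved in Section \ref{sub:lemma}.

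\begin{lem}\label{lem:scale}
Let $a,b\in[-1,1]$ and $\alpha,\beta\in\mathbb{R}$ be such that
\begin{equation}
\alpha a-\beta b-\frac{|\alpha-\beta|}\rho>|a-b|-\eta.\label{eq:safe}
\end{equation}
Then $|\Psi(\alpha)-\Psi(\beta)|\leq\delta$ and
$\Psi(\alpha)(a-b)\geq|a-b|-\delta$.
\end{lem}

\paragraph{Step 1: the hedging strategy.}
A \emph{history} is a list $h=((x_1,y_1),\ldots,(x_k,y_k))$ of length $k\leq n$,
with $x_i\in\X$ and $y_i\in\{-1,1\}$. It stands for the observations
$(x_i,y_i/\rho)$. For $f\in\F$, we define $W_f(h)\in[0,2n]$ by backward
induction:
\[
W_f(h)=
\begin{cases}
\displaystyle\sum_{t=1}^n|\hat f_t(h)-f(x_t)|&\text{if }k=n,\\[3mm]
\displaystyle\sup_{x\in\X}\sum_{y=\pm1}\frac{1+\rho yf(x)}2\,W_f(h,(x,y))
&\text{if }k<n.
\end{cases}
\]
Choose at each step a point that nearly attains the supremum. This defines a
design satisfying A\ref{A:model} and A\ref{A:binary}, under which the expected
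total loss is arbitrarily close to $W_f(\emptyset)$. Hence
\begin{equation}
W_f(\emptyset)<n\eta/2.\label{eq:start}
\end{equation}
For $k<n$, let
\[
S_f(h,x)=\frac\rho2\Big(W_f(h,(x,1))-W_f(h,(x,-1))\Big).
\]
The difference between $W_f(h,(x,y))$ and the average inside the supremum above
is exactly $S_f(h,x)(y/\rho-f(x))$. Therefore, for $y=\pm1$,
\begin{equation}
W_f(h,(x,y))\leq W_f(h)+S_f(h,x)\left(\frac y\rho-f(x)\right).\label{eq:hedge}
\end{equation}

\paragraph{Step 2: the protocol.}
At round $t$, let $h$ be the list of the pairs $(x_i,c_i)$ such that $i<t$ and
$c_i\neq0$. Both players know it. If its length is smaller than $n$, they
announce
\[
u_t(f)=\Psi(\alpha),\quad v_t(g)=\Psi(\beta),\quad\text{where}\quad
\alpha=-S_f(h,x_t),\quad\beta=S_g(h,x_t).
\]
Otherwise they announce $0$.

Let us now fix $f$, $g$ and a sequence of points of any length, and define $c$
round by round, as long as $h$ has length smaller than $n$. Put $a=f(x_t)$ and
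$b=g(x_t)$. If \eqref{eq:safe} holds, we set $c_t=0$; the round is then good by
Lemma \ref{lem:scale}. If not, we set $c_t=1$ when $\alpha\geq\beta$ and
$c_t=-1$ when $\alpha<\beta$.

\paragraph{Step 3: bound of the number of hints.}
For a history $h$, let us set
\[
\Phi(h)=W_f(h)+W_g(h)-\sum_{(x,y)\in h}|f(x)-g(x)|,
\]
where the sum has one term for each entry of the list. When a hint $c_t$ is
given, \eqref{eq:hedge} and the failure of \eqref{eq:safe} yield
\begin{align*}
\Phi(h,(x_t,c_t))-\Phi(h)
&\leq-\alpha\Big(\frac{c_t}\rho-a\Big)+\beta\Big(\frac{c_t}\rho-b\Big)-|a-b|\\
&=\alpha a-\beta b-\frac{|\alpha-\beta|}\rho-|a-b|\ \leq\ -\eta.
\end{align*}
By \eqref{eq:start}, $\Phi(\emptyset)<n\eta$. After $n$ hints we would thus
reach a history $h$ of length $n$ with $\Phi(h)<0$. But for such a history the
same vector $\hat f(h)$ appears in $W_f(h)$ and in $W_g(h)$, and the triangle
inequality gives $\Phi(h)\geq0$. There are therefore at most $n-1$ hints, which
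ends the proof.

\subsection{Proof of Proposition \ref{pr:examples}}

For $\pm1$-valued functions, we use the following observation repeatedly.
\begin{equation}
\begin{minipage}{0.85\textwidth}
A round is good if both players announce $f(x_t)$, or if both announce
$-g(x_t)$. It is thus enough that one of the two values be known to both.
\end{minipage}\label{eq:public}
\end{equation}

\paragraph{Model 1.}
The players announce $0$ until the first round in which $f$ and $g$ differ. Let
$z$ be the point of this round. The referee gives the hint $c=f(z)$. From then
on, both players announce $c\,\chi(x)$ at a point $x$, where $\chi(x)=1$ if $\F$
realises both patterns $(1,1)$ and $(-1,-1)$ on $(z,x)$, and $\chi(x)=-1$
otherwise.

If $f(x)=g(x)$, the round is good. If $f(x)=c$ and $g(x)=-c$, then $f$ and $g$
realise $(1,1)$ and $(-1,-1)$, so $\chi(x)=1$. If $f(x)=-c$ and $g(x)=c$, they
realise $(1,-1)$ and $(-1,1)$. As no pair of points is shattered, $\chi(x)=-1$.
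In the last two cases the players announce $f(x)$.

\paragraph{Model 2.}
The players keep a finite set of marks, initially $\{-\infty,+\infty\}$, which
cuts the line into cells $(z,z']$. They know the values of $f$ and $g$ at the
marks, with limits at $\pm\infty$. For each cell, they also know whether $f$ has
a jump in it and whether $g$ has one. The initial information takes six hints.

Let $x$ belong to the cell $(z,z']$. If one of the functions has no jump in this
cell, its value at $x$ is known and \eqref{eq:public} applies. Otherwise, each
player looks at the first jump of his own function in the cell. He announces
$(f(z)-g(z))/2$ if this jump is larger than $x$, and $(f(z')-g(z'))/2$ if not.
If the jumps of $f$ and $g$ in the cell are all larger than $x$, or all at most
$x$, both players announce $(f(x)-g(x))/2$ and the round is good.

In the remaining case, $x$ becomes a mark, and the referee sends $f(x)$, $g(x)$
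and four bits for the two new cells. The number of cells that contain a jump
then increases by one. This happens at most $2k-1$ times, so there are at most
$6+6(2k-1)=12k$ hints.

\paragraph{Model 3.}
Let $(\xi_t,a_t,b_t)_{t\leq n}$ be independent triples of signs. The sign
$\xi_t$ is uniform and, given $\xi_t$, the signs $a_t$ and $b_t$ are independent
and equal to $\xi_t$ with probability $(1+\rho)/2$. Then
$\E(\xi_t|a_t)=\rho a_t$, $\E(\xi_t|b_t)=\rho b_t$ and $\E|a_t-b_t|=1-\rho^2$.
Let us set
\[
X_t=\Big(\sum_{i<t}a_i2^{-i},\ \sum_{i<t}b_i2^{-i}\Big),\qquad1\leq t\leq n+1.
\]
Let $f$ be the stump on the first coordinate with $\theta=X_{n+1}^{(1)}$, and
$g$ the stump on the second coordinate with $\theta=X_{n+1}^{(2)}$. Then
$f(X_t)=a_t$ and $g(X_t)=b_t$ for $t\leq n$. The pair $(f,\mathcal{H}_t)$ is a
function of $a_1,\ldots,a_n$ and of the first $t-1$ triples, so
$\E(\xi_t|f,\mathcal{H}_t)=\rho f(X_t)$. The same holds for $g$, and Lemma
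\ref{lem:twopoint} gives the result.

\subsection{Proof of Theorem \ref{th:rates}, item 1}

We need two classical facts. The first is due to \citet{bps}. The second goes
back to Shelah; see \citet{hodges} and \citet{almm}.

\begin{result}\label{res:littlestone}
Let $\F$ be a class of $\pm1$-valued functions.
\begin{enumerate}
\item If its Littlestone dimension is $L<\infty$, there are at most $(n+1)^L$
sequences $e=(e_t)_{t\leq n}$ of maps $e_t:\X^t\to\{-1,1\}$ with the following
property. For all $f\in\F$ and $x\in\X^n$, one of them satisfies
$e_t(x_1,\ldots,x_t)=f(x_t)$ for all $t\leq n$.
\item If it is infinite, then for every $m$ there exist points $x_1,\ldots,x_m$
and functions $f_0,\ldots,f_m\in\F$ such that $f_j(x_i)=1$ if and only if
$i\leq j$.
\end{enumerate}
\end{result}

\paragraph{Upper bound.}
Let $\hat e$ be a sequence of Result \ref{res:littlestone} that maximises
$\sum_t\xi_te_t$, with $e_t=e_t(X_1,\ldots,X_t)$. We take it as the estimator.
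For each $e$, let $D_e$ be the number of times $t$ with $e_t\neq f(X_t)$, and
let $Z_e=\frac12\sum_t\xi_t(e_t-f(X_t))$. If $e^{2\theta}=(1+\rho)/(1-\rho)$,
then $e^{\theta Z_e}(1-\rho^2)^{-D_e/2}$ is the terminal value of a martingale
with mean one. As $Z_{\hat e}\geq0$, we get
$\E(1-\rho^2)^{-D_{\hat e}/2}\leq(n+1)^L$. By Jensen's inequality,
$\E D_{\hat e}\leq2L\ln(n+1)/\rho^2$. The loss is $2D_{\hat e}/n$.

\paragraph{Lower bound.}
Let $\epsilon=\sqrt{(1-\rho^2)/(8n)}$. We define two laws under which the pairs
of signs $(a_t,\xi_t)_{t\leq n}$ are independent and identically distributed.
Under $\Prob_1$, $a_t=1$ with probability $\epsilon$ and
$\E_1(\xi_t|a_t)=\rho a_t$. Under $\Prob_0$, $\E_0\xi_t=-\rho$, and the law of
$a_t$ given $\xi_t$ is the same as under $\Prob_1$. We apply Result
\ref{res:littlestone} with $m=2^n-1$ and set
\[
J=\sum_{i\leq n}2^{n-i}\mathbf{1}_{a_i=1},\qquad
I_t=2^{n-t}+\sum_{i<t}2^{n-i}\mathbf{1}_{a_i=1},\qquad X_t=x_{I_t}.
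\]
Then $f_J(X_t)=a_t$ and $f_0(X_t)=-1$. Under $\Prob_0$ the data follow the
binary model with function $f_0$. Under $\Prob_1$ and given $J$, they follow it
with function $f_J$.

The probability that $\xi_t=1$ is $q_0=(1-\rho)/2$ under $\Prob_0$ and
$q_1=q_0+\rho\epsilon\leq1/2$ under $\Prob_1$. The Kullback--Leibler divergence
of $\Prob_0$ from $\Prob_1$ is thus at most
\[
\frac{n(q_1-q_0)^2}{q_1(1-q_1)}\leq\frac{4n\rho^2\epsilon^2}{1-\rho^2}\leq\frac12.
\]
By Pinsker's inequality, their total variation distance is at most $1/2$. Let
$S$ be the number of times $t$ with $a_t=1$, so that $\norm{f_J-f_0}=2S/n$. By
Chebyshev's inequality, $\Prob_1(S<n\epsilon/2)\leq4/(n\epsilon)$. For any
estimator,
\[
\E_0\norm{\hat f-f_0}+\E_1\norm{\hat f-f_J}
\geq\int\frac{2S}n\,d(\Prob_0\wedge\Prob_1)
\geq\epsilon\left(\frac12-\frac4{n\epsilon}\right).
\]
Hence $R_n^\rho(\F)\geq\epsilon/4-2/n$.

\subsection{Proof of Theorem \ref{th:rates}, items 2 and 3}

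Let $K\geq3$ be odd. We use a family of finite rooted trees in which each node
$x$ carries a set $N(x)$ of \emph{names}. Each name is of kind $A$ or of kind
$B$. The trees are constructed in Section \ref{sub:trees}.

\begin{lem}\label{lem:trees}
For each $D\geq0$ there is a tree $T_{K,D}$, with all its leaves at depth $D$,
that has the following properties.
\begin{enumerate}
\item[(T1)] Each leaf carries one name of each kind. Each child of a node has a
type in $\mathbb{Z}/2K\mathbb{Z}$. The number of children of a given type
depends only on the depth of the node.
\item[(T2)] If $x'$ is a child of $x$, then $N(x')\subseteq N(x)$. At an
internal node $x$, each name of $N(x)$ has a position
$j\in\mathbb{Z}/2K\mathbb{Z}$, which is even for kind $A$ and odd for kind $B$.
It belongs to exactly two children of $x$, of types $j-1$ and $j$.
\item[(T3)] Two incomparable nodes have at most one name in common.
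\end{enumerate}
\end{lem}

The names in a child of type $j$ have position $j$ or $j+1$ at the parent. So
the position of a name at $x$ is determined by its kind and by any strict
descendant of $x$ that carries it.

Consider a disjoint union of such trees, with disjoint sets of names and
possibly different values of $K$ and $D$. Let $\X$ be the set of its internal
nodes. To each name $w$ we associate a function $f_w$. It is equal to $1$ at $x$
if $w\in N(x)$ and the position of $w$ at $x$ is $0$ or $K$, and to $-1$
elsewhere. Let $\F$ be the class of these functions.

\paragraph{Step 1: the VC dimension is at most two.}
Suppose that three nodes are shattered. Any two of them are mapped to $1$ by two
different functions, so they are comparable by (T3). The three nodes thus lie on
one branch. If $f_w=1$ at the deepest one, the values of $f_w$ at the other two
are determined by the kind of $w$. This gives at most two patterns instead of
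four, a contradiction.

\paragraph{Step 2: if $T_{K,D}$ is in the union and $n\leq D$, then
$R_n^\rho(\F)\geq2/K$.}
Let us set $\mu(j)=\mu(j+K)=\rho(2(-1)^j-1)$ for $0\leq j<K$. As $\rho\leq1/3$,
we have $|\mu|\leq1$. As $K$ is odd,
\begin{equation}
\frac{\mu(j-1)+\mu(j)}2=
\begin{cases}
\rho&\text{if }j\in\{0,K\},\\
-\rho&\text{otherwise.}
\end{cases}\label{eq:balance}
\end{equation}
We draw a leaf of $T_{K,D}$ uniformly. Let $f$ and $g$ be the functions of its
names of kind $A$ and $B$. Let $X_t$ be the node at depth $t-1$ on its branch,
and $j_t$ the type of the node at depth $t$. Given the leaf, let the $\xi_t$ be
independent signs with means $\mu(j_t)$.

Given the name of kind $A$, the leaf is uniform among the $2^D$ leaves that
carry this name. Given also $\mathcal{H}_t$, the node at depth $t$ is therefore
uniform among the two children of $X_t$ that carry it. By (T2) and
\eqref{eq:balance}, $\E(\xi_t|f,\mathcal{H}_t)=\rho f(X_t)$. The same holds for
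$g$.

The positions of the two names at $X_t$ are $j_t$ and $j_t+1$ in some order. As
$K\geq3$, we have $f(X_t)\neq g(X_t)$ exactly when $j_t\in\{-1,0,K-1,K\}$. By
(T1), $j_t$ is uniform, so this event has probability $2/K$. Thus
$\E\norm{f-g}=4/K$, and Lemma \ref{lem:twopoint} applies.

\paragraph{Step 3: eight hints suffice if both names come from trees with
$K\geq4/\delta$.}
Each player chooses a name for his function. The referee sends the two kinds
(two hints). Let $\kappa=1$ if they are $(A,B)$, $\kappa=-1$ if they are
$(B,A)$, and $\kappa=0$ if they are equal. Let $\tau(j)=1-2|j|/K$, where
$|j|\in\{0,\ldots,K\}$ is the distance from $j$ to $0$ in
$\mathbb{Z}/2K\mathbb{Z}$.

In a first phase, a player announces $\kappa\tau(j)$ at $x$ if his name has
position $j$ at $x$, and $0$ if his name is not in $N(x)$. There are four cases.
\begin{itemize}
\item Neither name is in $N(x)$. Both values are $-1$ and the round is good.
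\item Some child of $x$ carries both names. If $\kappa=0$, the positions and
the values are equal, and the round is good. Otherwise the positions are
adjacent, so the announcements differ by $2/K$. If $f(x)\neq g(x)$, one of the
positions is $0$ or $K$, and the player in that position announces
$\sign(f(x)-g(x))$. Thus \eqref{eq:good} holds with tolerance $4/K$.
\item Both names are in $N(x)$, but no child carries both. The names are then
distinct. By (T2) and (T3), the nodes that carry both form a path from the root,
and $x$ is its last node. So there is only one such $x$. The referee sends one
bit for the case, then $f(x)$ and $g(x)$ (three hints). From then on the players
use \eqref{eq:public} at this point.
\item Exactly one name is in $N(x)$. The referee sends one bit for the case and
says whose name it is (two hints). The second phase starts.
\end{itemize}
In the second phase, the players know a node $z$ that carries one of the names,
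$w$, and not the other, $w'$. At a strict ancestor of $z$, the value of $f_w$ is
known. At $z$ and at its descendants, $f_{w'}=-1$. In both cases
\eqref{eq:public} applies. At a node $x$ incomparable with $z$, the players use
\eqref{eq:public} as if $f_w(x)=-1$. If this is false, the referee gives a last
hint. Then $w\in N(x)\cap N(z)$, which identifies $w$ by (T3), and all later
rounds are good. In total there are at most $2+3+2+1=8$ hints.

\paragraph{Step 4: conclusion.}
For item 3, we take the union of the trees $T_{K,D}$, $D\geq1$. The lower bound
is given by Step 2. By Step 3, $d_\F(4/K)\leq8$, and Theorem \ref{th:upper} with
$\sigma=1/\rho$ gives the upper bound.

For item 2, we choose integers $D_3<D_5<\cdots$ such that $r_n\leq2/(K+2)$ for
all $n>D_K$, and we take the union of the trees $T_{K,D_K}$. If
$D_K<n\leq D_{K+2}$, Step 2 gives $R_n^\rho(\F)\geq2/(K+2)\geq r_n$. Let
$\delta>0$. Only finitely many names come from trees with $K<4/\delta$. The
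referee first says whether one of the two names is among them. If so, he says
which player holds it and spells it out, and \eqref{eq:public} applies in all
later rounds. If not, the players follow Step 3. Hence $d_\F(\delta)<\infty$,
and $\F$ is estimable by Theorem \ref{th:main}.

\section{Auxiliary proofs}\label{sec:auxiliary}

\subsection{Proof of Lemma \ref{lem:scale}}\label{sub:lemma}

We have
\[
\alpha a-\beta b=\alpha(a-b)+(\alpha-\beta)b=\beta(a-b)+(\alpha-\beta)a
\]
and $1/\rho-1=1/\lambda$. By \eqref{eq:safe}, for $z=\alpha$ and for $z=\beta$,
\begin{equation}
\frac{|\alpha-\beta|}\lambda+|a-b|-\eta<z(a-b).\label{eq:both}
\end{equation}

\paragraph{Bound of $|\Psi(\alpha)-\Psi(\beta)|$.}
The derivative of $G$ is $G'(z)=2/(\eta+2|z|)$. Assume first that
$\alpha\beta\geq0$. By \eqref{eq:both},
\[
|\alpha-\beta|<\lambda\big(\eta+2\min(|\alpha|,|\beta|)\big),
\]
and the mean value theorem gives $|G(\alpha)-G(\beta)|\leq2\lambda$. If
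$\alpha\beta<0$, then $\alpha a-\beta b\leq|\alpha|+|\beta|=|\alpha-\beta|$, so
\eqref{eq:safe} gives $|\alpha-\beta|<\lambda\eta$. As $G'\leq2/\eta$, we get
$|G(\alpha)-G(\beta)|\leq2\lambda$ again. By \eqref{eq:eta},
$G(1/2)=\ln(1+1/\eta)\geq2\lambda/\delta$. Hence
$|\Psi(\alpha)-\Psi(\beta)|\leq\delta$.

\paragraph{Bound of $\Psi(\alpha)(a-b)$.}
If $|a-b|\leq\delta/2$, then $\Psi(\alpha)(a-b)\geq-|a-b|\geq|a-b|-\delta$.
Otherwise $\eta<|a-b|/2$, and \eqref{eq:both} gives $\alpha\,\sign(a-b)>1/2$. In
that case $\Psi(\alpha)=\sign(a-b)$.

\subsection{Proof of Lemma \ref{lem:trees}}\label{sub:trees}

We argue by induction on $D$, and we also show that the root carries the same
number $m_D$ of names of each kind. The tree $T_{K,0}$ is a single node with one
name of each kind.

Let $m=m_D$. The root of $T_{K,D+1}$ has $2Km$ children $(j,i)$, with
$j\in\mathbb{Z}/2K\mathbb{Z}$ and $1\leq i\leq m$. The child $(j,i)$ has type
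$j$ and is the root of a copy of $T_{K,D}$. In each copy, we number the names of
each kind from $1$ to $m$.

For all $j$, $i$ and $i'$, we identify the name number $i'$ of the copy
$(j-1,i)$ with the name number $i$ of the copy $(j,i')$. We do this with the
names of kind $A$ if $j$ is even, and with those of kind $B$ if $j$ is odd. The
resulting name is given position $j$ at the new root, and the root carries all
the names obtained in this way. Thus $m_{D+1}=Km^2$.

Each name of each copy is used in exactly one identification, with a name of
another copy. Properties (T1) and (T2) follow. Two children of the root share
exactly one name if their types are adjacent, and none otherwise. Two
incomparable nodes either lie in the same copy, where (T3) holds by induction,
or lie below two different children of the root. This proves (T3).

\end{document}
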